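\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mleb}{\mathfrak{m}}
\newcommand{\uden}{\overline{\mathsf{ud}}}
\newcommand{\dimH}{\dim_{\mathrm H}}
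\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the phase sequences of Astorg and Boc Thaler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Wandering domain, Pisot number, Salem number, Hausdorff dimension}
\subjclass{Primary 37F10; Secondary 11J71, 11K16, 37A35, 37F80}

\begin{abstract}
Astorg and Boc Thaler attached real parameters $\alpha>1$ and $\beta$ to
certain skew-products of $\CC^2$ tangent to the identity, and obtained
wandering domains from sequences of integers whose phases
$n_{k+1}-\alpha n_k-\beta\ln n_k$ converge. For algebraic $\alpha$, Chen, Ye
and Zheng showed that the phases can converge to a cycle only if $\alpha$ is
a Pisot number and $\theta=\frac{\beta\ln\alpha}{\alpha-1}$ is rational.

We prove that, for Pisot numbers and more generally for algebraic numbers
without conjugates on the unit circle, $\theta$ is rational as soon as the
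phases are bounded and their limit values form a set of Hausdorff dimension
less than one. This is optimal: for every irrational Pisot number, that set
can have Lebesgue measure zero while $\theta$ is irrational. The same
construction disproves a conjecture of Yu. For polynomial skew-products of
constant degree in the fibers near the origin, we also show that convergence
to a cycle suffices for the existence of wandering domains, and we obtain
wandering domains whenever $\alpha$ is a Pisot or Salem number and $\theta$
is rational.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Sullivan \cite{Sullivan}, every Fatou component of a rational
map in one variable is preperiodic. This fails for polynomial maps in two
variables \cite{ABDPR}. Astorg and Boc Thaler \cite{ABT} found wandering
domains of \emph{rank one}, meaning that the largest rank of a limit of the
iterates is one, for maps $f(z,w)=(p(z),q(z,w))$ of the form
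\begin{equation}\label{eq:map}
\left\{
\begin{aligned}
p(z)&=z-z^2+az^3+O(|z|^4),\\
q(z,w)&=w+w^2+bz^2+b_{0,3}w^3+b_{3,0}z^3+O(\|(z,w)\|^4).
\end{aligned}
\right.
\end{equation}
Here and below $b>\frac14$ and $b_{0,3}-a\in\R$. Their construction depends on
the arithmetic of
\[
\alpha:=\exp\bigl(\pi/\sqrt{b-1/4}\bigr)>1,\qquad
\beta:=(b_{0,3}-a)(\alpha-1),\qquad
\theta:=\frac{\beta\ln\alpha}{\alpha-1}.
\]

\begin{definition}
Let $\alpha>1$ and $\beta\in\R$. A strictly increasing sequence of positive
integers $(n_k)_{k\ge1}$ is \emph{admissible} if its \emph{phases}
$\sigma_k:=n_{k+1}-\alpha n_k-\beta\ln n_k$ are bounded. We then write
$\Lambda$ for the compact set of limit values of $(\sigma_k)$. The phases
\emph{converge to a cycle of period $\ell$} if $(\sigma_{i\ell+j})_{i\ge1}$
converges for every $0\le j<\ell$.
\end{definition}

Let $\|x\|$ be the distance from $x\in\R$ to $\Z$. A number $\alpha>1$ has the
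\emph{Pisot property} if $\|\xi\alpha^k\|\to0$ for some real $\xi\ne0$. A real
algebraic integer $\alpha>1$ whose other conjugates have modulus at most $1$
is a \emph{Pisot number} if none of them has modulus $1$, and a \emph{Salem
number} otherwise. The algebraic numbers with the Pisot property are exactly
the Pisot numbers. Whether a transcendental number can have this property is
an open problem of Hardy; see \cite[Chapter~2]{Bugeaud}.

\begin{theorem}[{\cite[Theorems 1.6 and 1.10]{ABT}}]\label{t:ABT}\leavevmode
\begin{enumerate}
\item If the phases of some admissible sequence converge, then $f$ has a
wandering domain of rank one.
\item If they converge to a cycle, then $\alpha$ has the Pisot property.
\item If $\alpha$ has the Pisot property and $\theta\in\Q$, then the phases of
some admissible sequence converge to a cycle.
\end{enumerate}
\end{theorem}

Astorg and Boc Thaler asked whether the condition $\theta\in\Q$ in (3) is
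necessary \cite[Question~10.10]{ABT}. Chen, Ye and Zheng proved that it is,
when $\alpha$ is algebraic.

\begin{theorem}[{\cite[Theorem 1.8]{CYZ}}]\label{t:CYZ}
Let $\alpha>1$ be algebraic, with minimal polynomial $P\in\Z[x]$. The phases
of some admissible sequence converge to a cycle of period $\ell$ if and only
if $\alpha$ is a Pisot number and $\theta\in\frac1{\ell P(1)}\Z$.
\end{theorem}

They also showed that rationality follows from less than convergence. For
$A\subseteq\Z_{\ge1}$ and a compact set $I\subseteq\R$, put
\[
\uden(A):=\lim_{n\to\infty}\frac1n\sup_{h\ge0}\#(A\cap[h+1,h+n]),\qquad
\delta(I):=\inf_J\uden\{k\mid\sigma_k\in J\},
\]
where $J$ runs through the open neighborhoods of $I$. Thus
$\delta(\Lambda)=1$. By \cite[Theorem~3.4 and Example~3.2]{CYZ}, if $\alpha$
has degree $d$ and $\delta(I)>1-1/d$ for some $I$ of packing dimension less
than $1/d$, then $\theta\in\Q$. Their sequel
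\cite[Corollaries 1.6 and 1.7]{CYZ2} treats related sequences modulo one. For
irrational $\theta$, it shows that the set of limit values is uncountable and
bounds its diameter from below. These results lead to the following question.

\begin{question}
How small can $\Lambda$ be when $\theta$ is irrational?
\end{question}

We answer it for a class of algebraic numbers containing all Pisot numbers.
The threshold $1/d$ for the packing dimension becomes $1$ for the Hausdorff
dimension, and the threshold $1-1/d$ for the density becomes $0$.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\alpha>1$ be a real algebraic number with no conjugate of modulus $1$.
\begin{enumerate}
\item If $\theta\notin\Q$, then $\dimH\Lambda=1$ for every admissible
sequence. More precisely, $\delta(I)=0$ for every compact set $I\subseteq\R$
with $\dimH I<1$.
\item If $\alpha$ is an irrational Pisot number, then for every $\theta$ in a
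residual subset of $\R$ there is an admissible sequence for which $\Lambda$
has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

Part (2) shows that ``dimension one'' in (1) cannot be improved to ``positive
measure''. It needs $\alpha$ to be irrational: if $\alpha\in\Q$ and
$\theta\notin\Q$, then $\Lambda$ has positive measure, by \eqref{eq:rec}
below. Part (1) and Theorem~\ref{t:ABT}(3) give a dichotomy.

\begin{corollary}
For a Pisot number $\alpha$ and $\beta\in\R$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\theta\in\Q$;
\item the phases of some admissible sequence converge to a cycle;
\item $\dimH\Lambda<1$ for some admissible sequence.
\end{enumerate}
\end{corollary}

The closest precedent for part (1) is due to Yu \cite{Yu}. Using a method of
Wu \cite{Wu}, he proved that the closure of $(2^k\xi+k\theta)_{k\ge1}$ in
$\R/\Z$ has Hausdorff dimension one for all $\xi\in\R$ and $\theta\notin\Q$.
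He conjectured that this closure always contains an interval
\cite[Conjecture~1.1]{Yu}. The case $\alpha=2$ of our next result disproves
the conjecture.

\begin{theorem}\label{t:Yu}
Let $\alpha$ be a Pisot number. For every $\theta$ in a residual subset of
$\R$, there is $\xi>0$ such that the closure of $(\xi\alpha^k-k\theta)_{k\ge1}$
in $\R/\Z$ has Lebesgue measure zero.
\end{theorem}

We now return to dynamics. Theorem~\ref{t:ABT}(1) requires the phases to
converge, as do the dynamical applications in Boc Thaler's recent extension
beyond skew-products \cite{BT}. Thus Theorem~\ref{t:CYZ} yields wandering
domains only for $\theta\in\frac1{P(1)}\Z$. Whether convergence to a cycle is
enough was left open in \cite{CYZ}, and whether convergence is necessary was
asked in the introduction of \cite{ABT}.

\begin{theorem}\label{t:wand}
Let $f$ be a polynomial map of the form \eqref{eq:map} with
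$\deg_wq=\deg q(0,\cdot)$. Then $f$ has a wandering domain of rank one in each
of the following cases:
\begin{enumerate}
\item the phases of some admissible sequence converge to a cycle;
\item $\alpha$ is a Pisot number or a Salem number, and $\theta\in\Q$.
\end{enumerate}
\end{theorem}

\begin{example}
For every Pisot or Salem number $\alpha$ and every $\theta\in\Q$, the map
\[
(z,w)\longmapsto\Bigl(z-z^2,\ w+w^2+\frac{\theta}{\ln\alpha}w^3
+\Bigl(\frac14+\frac{\pi^2}{(\ln\alpha)^2}\Bigr)z^2\Bigr)
\]
has a wandering domain of rank one. For $\alpha=2$, the earlier results cover
only $\theta\in\Z$. If $\alpha$ is a Salem number, no phase sequence converges,
even to a cycle.
\end{example}

Neither the algebraicity of $\alpha$ nor the rationality of $\theta$ is
necessary for wandering domains.

\begin{theorem}\label{t:unc}
There are uncountably many $b>\frac14$ for which
\[
f_b(z,w)=\bigl(z-z^2,\ w+w^2+\tfrac13w^3+bz^2\bigr)
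\]
has a wandering domain of rank one. For all but countably many of them,
$\alpha$ is transcendental and $\theta$ is irrational.
\end{theorem}

Two cases remain open. We do not answer \cite[Question~10.10]{ABT} for
transcendental numbers with the Pisot property, should they exist. For
algebraic numbers with conjugates on the unit circle, we prove only the weaker
bound of Remark~\ref{r:circle}.

Part (1) of the Main Theorem rests, as does Yu's theorem, on the fact that a
rotation has zero entropy. Part (2) is a Baire category argument, driven by a
congruence for periodic solutions of a linear recurrence. The wandering
domains come from a return map that is close to $u\mapsto u^m+v$.

Section~\ref{s:dim} proves part (1) of the Main Theorem. Section~\ref{s:null}
proves part (2) and Theorem~\ref{t:Yu}. Section~\ref{s:wand} proves
Theorems~\ref{t:wand} and~\ref{t:unc}.

\section{Proof of the dimension bound}\label{s:dim}

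We write $\mleb$ for Lebesgue measure, $\{x\}$ for the fractional part, and $S$
for the shift $(Sx)_k=x_{k+1}$. If $R\in\R[x]$ has no zero on the unit circle,
then on that circle
\begin{equation}\label{eq:inv}
\frac1{R(x)}=\sum_{j\in\Z}c_jx^j,\qquad |c_j|\le C\rho^{|j|},
\end{equation}
for some $0<\rho<1$. The operator $\sum c_jS^j$ inverts $R(S)$ on bounded
two-sided sequences.

Part (1) of the Main Theorem will follow from a statement about stationary
processes.

\begin{prop}\label{p:process}
Let $R\in\R[x]$ have no zero on the unit circle and let $\vartheta\notin\Q$.
Let $(X_k)_{k\in\Z}$ be a bounded stationary real process such that $Y=R(S)X$
satisfies $Y_{k+1}-Y_k\in\vartheta+\Z$ almost surely. Then $\PP(X_0\in I)=0$
for every Borel set $I\subseteq\R$ with $\dimH I<1$.
\end{prop}

In this setting, put
\[
t_k:=\{Y_k\},\qquad
\omega_k:=(\lfloor Y_k\rfloor,\lfloor t_k+\vartheta\rfloor),\qquad
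W_L:=(\omega_{-L},\dots,\omega_L).
\]
The process $(\omega_k)$ is stationary and takes finitely many values. We have
\begin{equation}\label{eq:rot}
t_{k+1}=t_k+\vartheta-\lfloor t_k+\vartheta\rfloor.
\end{equation}
Hence the law of $t_0$ is invariant under an irrational rotation, so it is
uniform on $[0,1)$. Expressions such as $\PP(W_L\mid t_0)$ will denote the
conditional probability of the value actually taken by $W_L$.

\begin{lemma}\label{l:info}
The random variable $i_L:=\ln\bigl(\PP(W_L\mid t_0)/\PP(W_L)\bigr)$ satisfies
$i_L/L\to0$ almost surely.
\end{lemma}

\begin{proof}
We follow the usual proof of the Shannon--McMillan--Breiman theorem. It uses
the following form of Chung's lemma \cite[\S6.2]{Petersen}. If $\omega$ takes
finitely many values and the $\sigma$-algebras $\mathcal F_n$ increase to
$\mathcal F$, then the functions $-\ln\PP(\omega\mid\mathcal F_n)$ converge
almost surely to $-\ln\PP(\omega\mid\mathcal F)$ and have an integrable
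supremum.

By \eqref{eq:rot}, the integer $\lfloor t_0-j\vartheta\rfloor$ is a function of
$\omega_{-j},\dots,\omega_{-1}$. Since $\vartheta$ is irrational,
$t_0=\sup_{j\ge1}(\lfloor t_0-j\vartheta\rfloor+j\vartheta)$. So $t_0$ is a
function of $(\omega_k)_{k<0}$, and the two sequences
\[
g_n:=-\ln\PP(\omega_0\mid\omega_{-1},\dots,\omega_{-n}),\qquad
g'_n:=-\ln\PP(\omega_0\mid\omega_{-1},\dots,\omega_{-n},t_0)
\]
have the same limit. Therefore the functions $D_N:=\sup_{n\ge N}|g_n-g'_n|$
are integrable and decrease to $0$ almost surely.

Let $T$ be the shift on the sample space. All the $t_j$ generate the same
$\sigma$-algebra, so the chain rule gives
\[
|i_L|=\Bigl|\sum_{j=-L}^L(g_{L+j}-g'_{L+j})\circ T^j\Bigr|
\le\sum_{j=-L}^LD_N\circ T^j+\sum_{j=-L}^{-L+N-1}D_0\circ T^j.
\]
By Birkhoff's theorem, $\limsup|i_L|/(2L+1)\le\EE(D_N\mid\mathcal I)$, where
$\mathcal I$ is the invariant $\sigma$-algebra. The right side tends to $0$
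almost surely as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:process}]
By \eqref{eq:rot}, $Y_j-t_0$ is a function of $W_L$ for $|j|\le L$. We have
$X_0=\sum c_jY_j$ and $\sum c_j=1/R(1)$. So there are functions $\Phi_L$ and a
constant $C'$ with
\begin{equation}\label{eq:approx}
\Bigl|X_0-\frac{t_0}{R(1)}-\Phi_L(W_L)\Bigr|\le C'\rho^L.
\end{equation}

Fix $s$ with $\dimH I<s<1$. There is a sequence of intervals $J_n$ of positive
length with $\sum\mleb(J_n)^s\le1$ such that each point of $I$ lies in
infinitely many of them. Let $I_L$ be the union of those with
$\rho^{L+1}<\mleb(J_n)\le\rho^L$. There are at most $\rho^{-s(L+1)}$ such
intervals. Hence each point of $I$ lies in infinitely many $I_L$, and the
closed $C'\rho^L$-neighborhood $I_L^+$ of $I_L$ has measure
$O(\rho^{(1-s)L})$.

Choose $\epsilon>0$ with $e^\epsilon\rho^{1-s}<1$. The joint law of $(t_0,W_L)$
has density $e^{i_L}$ with respect to the product of its marginals. By
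\eqref{eq:approx},
\begin{align*}
\PP(X_0\in I_L,\ i_L\le\epsilon L)
&\le e^{\epsilon L}\sum_w\PP(W_L=w)\,
\mleb\{t\mid t/R(1)+\Phi_L(w)\in I_L^+\}\\
&=e^{\epsilon L}\,|R(1)|\,\mleb(I_L^+).
\end{align*}
This is summable in $L$. By the Borel--Cantelli lemma and Lemma~\ref{l:info},
almost surely $X_0$ lies in only finitely many $I_L$, and so $X_0\notin I$.
\end{proof}

To pass to phases we use the following lemma, which comes from
\cite[Section~10]{ABT}.

\begin{lemma}\label{l:eta}
Let $(n_k)$ be a sequence of positive integers. Put $u_k:=n_k+k\theta$ and
$\eta_k:=u_{k+1}-\alpha u_k$. If $n_k/\alpha^k\to\xi>0$, then
\[
\eta_k=\sigma_k+\theta+\beta\ln\xi+o(1).
\]
Such a limit $\xi$ exists whenever $(n_k)$ is admissible.
\end{lemma}

\begin{proof}
The formula follows from $\ln n_k=k\ln\alpha+\ln\xi+o(1)$ and
$(\alpha-1)\theta=\beta\ln\alpha$. If $(n_k)$ is admissible, then
$n_{k+1}/(\alpha n_k)=1+O(\ln n_k/n_k)$. So $n_k$ grows exponentially, and the
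product of these ratios converges to a positive number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Write the minimal polynomial of $\alpha$ as $P(x)=(x-\alpha)R(x)$. Then $R$ has
no zero on the unit circle, and $\vartheta:=P(1)\theta$ is irrational. As in
\cite{CYZ}, we use the relation
\begin{equation}\label{eq:rec}
(R(S)\eta)_k=(P(S)u)_k\equiv k\vartheta+P'(1)\theta\pmod1.
\end{equation}
By Lemma~\ref{l:eta}, $\eta_k=\sigma_k+\lambda+o(1)$ for some constant
$\lambda$. Put $\eta_k=0$ for $k\le0$, so that $\eta\in[-C,C]^{\Z}$ for some
$C$.

Let $I$ be compact. Choose intervals of positive integers $H_n$ with
$\#H_n\to\infty$ such that $\operatorname{dist}(\sigma_k,I)<1/n$ for a
proportion at least $\delta(I)-1/n$ of the $k\in H_n$. Take a weak limit of the
uniform measures on the sequences $S^k\eta$, $k\in H_n$. It is the law of a
bounded stationary process $(X_k)$. The condition
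$(R(S)x)_1-(R(S)x)_0\in\vartheta+\Z$ is closed, so by \eqref{eq:rec} this
process satisfies the hypothesis of Proposition~\ref{p:process}. Every closed
neighborhood of $I+\lambda$ contains $X_0$ with probability at least
$\delta(I)$. Hence $\PP(X_0\in I+\lambda)\ge\delta(I)$.

If $\dimH I<1$, it follows that $\delta(I)=0$. Since $\delta(\Lambda)=1$, we
get $\dimH\Lambda=1$.
\end{proof}

\begin{remark}\label{r:circle}
Suppose that $\theta\notin\Q$ and that $\alpha$ is algebraic with $m$
conjugates on the unit circle. Write $R=R_0R_1$ in $\R[x]$, where $R_0$ has
these $m$ roots. Proposition~\ref{p:process} applies to $R_1$ and the process
$R_0(S)X$, with $X$ as above. So a linear image of $\Lambda^{m+1}$ has
Hausdorff dimension one, and $\Lambda$ has packing dimension at least
$1/(m+1)$.
\end{remark}

\section{Sharpness}\label{s:null}

In this section $\alpha$ is a Pisot number with minimal polynomial $P$ of
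degree $d$. We fix a real number $\gamma$ that is either zero or irrational.
For a bounded sequence $a=(a_k)_{k\in\Z}$, let $x$ be the bounded solution of
$P(S)x=a$ and put
\[
y(a):=x_1-\gamma x_0.
\]
By \eqref{eq:inv}, $y(a)$ is a linear combination of the $a_j$ with
coefficients $O(\rho^{|j|})$, where $0<\rho<1$. On the constant sequence $s$ it
takes the value $\lambda s$, where $\lambda:=(1-\gamma)/P(1)\ne0$.

Let $\cA$ be the space of compact sets $A\subseteq\R$ with $A+\Z=\R$. It is
complete and separable for the Hausdorff metric. For $A\in\cA$ and
$\vartheta\in\R$, an \emph{input} for $(A,\vartheta)$ is a sequence
$a\in A^\Z$ with $a_{k+1}-a_k\in\vartheta+\Z$ for all $k$. Let
$K(A,\vartheta)$ be the compact set of the values $y(a)$ of all inputs.

\begin{prop}\label{p:null}
The pairs $(A,\vartheta)$ with $\mleb(K(A,\vartheta))=0$ form a residual subset
of $\cA\times\R$.
\end{prop}

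The arithmetic of the proof is contained in the next lemma.

\begin{lemma}\label{l:cong}
Let $r\ge3$ be a prime modulo which $P$ has $d$ distinct nonzero roots. Let $m$
and $Q\ge1$ be integers prime to $r$, with $(r-1)\mid Q$. Let
$E\subseteq\Z/Q\Z$ have $r-1$ elements in each class modulo $r-1$. Let $b$ be a
$Q$-periodic sequence in $\frac1Q\Z$. Then there are $Q$-periodic sequences
$b^0$ and $b^1$, each obtained from $b$ by adding $m$ to some of the terms with
index in $E$, and an integer $M\ge1$, with the following property. The periodic
solutions of $P(S)x^\nu=b^\nu$ satisfy, for all $k$,
\[
Mx^0_k\in r\Z,\qquad Mx^1_k\in\Z\setminus r\Z.
\]
\end{lemma}

\begin{proof}
As $P$ is prime to $x^Q-1$, the operator $P(S)$ is invertible on $Q$-periodic
sequences in any field of characteristic zero. In particular the periodic
solution $x$ of $P(S)x=b$ is rational. By Hensel's lemma, $P$ has roots
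$\mu_1,\dots,\mu_d\in\Z_r^\times$ that are distinct modulo $r$. Partial
fractions give, in $\Q_r$,
\[
x_k=\sum_{i=1}^d\frac1{P'(\mu_i)(1-\mu_i^Q)}\sum_{j=0}^{Q-1}\mu_i^jb_{k-1-j}.
\]
Each $P'(\mu_i)$ is a unit and $\mu_i^Q\equiv1\pmod r$. Let $e$ be the largest
of the $r$-adic valuations of the $1-\mu_i^Q$, attained, say, at $i=1$. Then
$r^ex_k\in\Z_r$ and
\[
r^ex_k\equiv\sum_{i=1}^d\epsilon_i\mu_i^{k-1}B_i\pmod r,\qquad
B_i:=\sum_{j\bmod Q}\mu_i^{-j}b_j\in\mathbb F_r.
\]
Here the $\epsilon_i\in\mathbb F_r$ do not depend on $b$, and
$\epsilon_1\ne0$.

Adding $m$ to $b_j$ adds $m(\mu_1^{-j},\dots,\mu_d^{-j})$ to
$B=(B_1,\dots,B_d)$. These vectors depend only on $j$ modulo $r-1$, and they
span $\mathbb F_r^d$ by the Vandermonde determinant. Using indices in $E$, each
of them can be added any number of times from $0$ to $r-1$. So we can reach
$B=0$, which defines $b^0$, and $B=(1,0,\dots,0)$, which defines $b^1$. Take
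$M=r^eM'$, where $M'$ is prime to $r$ and clears the remaining denominators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:null}]
Let $A_\delta$ denote the closed $\delta$-neighborhood of $A$. Suppose that $U$
is an open set containing $K(A,\vartheta)$. Taking pointwise limits of inputs,
we see that for all small $\delta>0$,
\begin{equation}\label{eq:usc}
A'\subseteq A_\delta,\quad|\vartheta'-\vartheta|\le\delta
\quad\Longrightarrow\quad K(A',\vartheta')\subseteq U.
\end{equation}
Hence $(A,\vartheta)\mapsto\mleb(K(A,\vartheta))$ is upper semicontinuous, and
its points of continuity form a residual set. We show that it vanishes at every
such point $(A,\vartheta)$.

The projection $A\to\R/\Z$ is not injective, since a circle does not embed in
$\R$. So $A$ contains points $a_*$ and $a_*+m$, with $m$ a positive integer.
Fix a prime $r\nmid m$ as in Lemma~\ref{l:cong}. It exists because infinitely
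many primes split completely in $\Q(\alpha)$. Let $U\supseteq K(A,\vartheta)$
be a finite union of bounded open intervals, and let $\delta\in(0,1)$ satisfy
\eqref{eq:usc}. We will find $(A',\vartheta')$, within $\delta$ of
$(A,\vartheta)$ in each coordinate, such that
\begin{equation}\label{eq:shrink}
\mleb(K(A',\vartheta'))\le\Bigl(1-\frac1{3r}\Bigr)\mleb(U).
\end{equation}
This suffices. Let $\delta\to0$ and use continuity, then let $\mleb(U)$ tend to
$\mleb(K(A,\vartheta))$. We obtain $\mleb(K(A,\vartheta))=0$.

\emph{Construction.}
Choose a finite $\delta$-dense subset $A_0$ of $A$. Choose a fundamental domain
$D\subseteq A_{\delta/2}$ for $\R/\Z$ that is a union of finitely many, say
$n$, intervals closed on the left and open on the right. Put
$n_1:=\#A_0+n+2(r-1)^2$. Let $Q$ be a power of $r-1$, so large that
\[
(r-1)^2/Q\le\delta/2\qquad\text{and}\qquad16^{n_1}\rho^Q<1.
\]
Let $\vartheta'=h/Q$ with $h\equiv1\pmod{r-1}$ and
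$|\vartheta'-\vartheta|\le\delta$.

Mark $(r-1)^2$ consecutive points of $\frac1Q\Z$ in $[a_*,a_*+\delta/2]$. Let
$E$ be the set of $j\in\Z/Q\Z$ for which $jh/Q$ is congruent modulo $1$ to a
marked point. It has $r-1$ elements in each class modulo $r-1$. Let
$b_j\equiv jh/Q\pmod1$ be that marked point if $j\in E$, and the representative
in $D$ otherwise. Take $b^\nu$, $x^\nu$ and $M$ from Lemma~\ref{l:cong}. Then
$b^\nu_j+[0,1/Q]\subseteq A_\delta$ for all $j$ and $\nu$.

Put $z^\nu_k:=x^\nu_{k+1}-\gamma x^\nu_k$. As $\gamma$ is zero or irrational,
there are arbitrarily large integers $n'$ for which $\|\gamma(n'+1/r)\|$ is as
small as we please. We can therefore choose $N=M(n'+1/r)$ so that
\begin{gather}
\bigl\|Nz^\nu_k-Mx^\nu_{k+1}/r\bigr\|<\frac1{4r}
\quad\text{for all $k$ and $\nu$},\label{eq:N1}\\
\mleb\Bigl\{y\in U\Bigm|\|Ny\|\ge\frac1{4r}\Bigr\}
\le\Bigl(1-\frac1{3r}\Bigr)\mleb(U).\label{eq:N2}
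\end{gather}
For \eqref{eq:N2}, note that the left side tends to $(1-\frac1{2r})\mleb(U)$ as
$N\to\infty$. Let $T_0$ be the set of $s\in[0,1/Q]$ with
$\|N\lambda s\|\ge\frac1{2r}$, and let $T_1$ be the set of those with
$\|N\lambda s\|\le\frac1{2r}$. Define
\[
A':=A_0\cup\bigcup_j(b^0_j+T_0)\cup\bigcup_j(b^1_j+T_1).
\]
Then $A'\in\cA$ and $A_0\subseteq A'\subseteq A_\delta$. So $A'$ is within
$\delta$ of $A$, and $K(A',\vartheta')\subseteq U$.

\emph{Ordinary inputs.}
An input for $(A',\vartheta')$ takes its values in a single coset
$s+\frac1Q\Z$, with $0\le s<1/Q$. Call the coset exceptional if $s=0$, if
$s\in T_0\cap T_1$, or if it meets $A_0$. There are finitely many exceptional
cosets. On any other coset, $s$ lies in exactly one $T_\nu$, and the input is a
shift of $b^\nu+s$. Its value is then $y=\lambda s+z^\nu_k$ for some $k$. By
\eqref{eq:N1} and Lemma~\ref{l:cong},
\[
\|Ny\|\ge\frac1{2r}-\frac1{4r}\quad\text{if }\nu=0,\qquad
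\|Ny\|\ge\frac1r-\frac1{2r}-\frac1{4r}\quad\text{if }\nu=1.
\]
So $y$ lies in the set in \eqref{eq:N2}.

\emph{Exceptional inputs.}
The set $A'\setminus D$ is covered by $n_1$ closed intervals of length $1/Q$.
It therefore contains at most $2n_1$ points of a given coset. Once the class of
$a_0$ modulo $1$ is fixed, a block of $Q$ consecutive terms of an input can be
chosen in at most $4^{n_1}$ ways. Fixing the terms $a_j$ with $-iQ\le j<iQ$, we
cover the values arising from one coset by $Q\cdot16^{n_1i}$ intervals of
length $O(\rho^{iQ})$. Letting $i\to\infty$ shows that these values form a null
set. This proves \eqref{eq:shrink}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main}(2) and~\ref{t:Yu}]
Take $\gamma=\alpha$ for the first theorem and $\gamma=0$ for the second. By
Proposition~\ref{p:null} and the Kuratowski--Ulam theorem, for a residual set
of $\theta$ there is $A\in\cA$ such that $K:=K(A,P(1)\theta)$ is null. Choose
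$a_k\in A$ congruent to $P(1)k\theta+P'(1)\theta$ modulo $1$, and let $x$ be
the bounded solution of $P(S)x=a$. Every shift of $a$ is an input, so
$x_{k+1}-\gamma x_k\in K$ for all $k$.

Since $P$ is monic, there are integers $n_k$, $k\ge1$, with
\[
(P(S)n)_k=a_k-P(1)k\theta-P'(1)\theta.
\]
Then $u_k=n_k+k\theta$ satisfies $P(S)(u-x)=0$. As $\alpha$ is a Pisot number,
\[
n_k+k\theta=\xi\alpha^k+x_k+o(1)
\]
for some $\xi\in\R$. Adding to $n_k$ a large multiple of the trace of
$\alpha^k$, we may assume $\xi>0$.

For $\gamma=0$, the limit values of $\xi\alpha^k-k\theta$ modulo $1$ lie in the
image of $-K$. The closure of the sequence contains only countably many other
points, so it is null.

For $\gamma=\alpha$, we have $\eta_k=x_{k+1}-\alpha x_k+o(1)$. By
Lemma~\ref{l:eta}, a tail of $(n_k)$ is admissible, and $\Lambda$ lies in a
translate of $K$.
\end{proof}

\section{Wandering domains}\label{s:wand}

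Let $f$ be as in Theorem~\ref{t:wand} and put $q_0=q(0,\cdot)$. Let $\cB$ and
$\cB_p$ be the parabolic basins of $0$ for $q_0$ and $p$. Let
$\phi\colon\cB\to\CC$ and $\phi_p\colon\cB_p\to\CC$ be the incoming Fatou
coordinates, so that $\phi\circ q_0=\phi+1$ and $\phi_p\circ p=\phi_p+1$. Each
of them maps a forward invariant petal univalently onto a right half-plane. Let
$\psi$ be the outgoing Fatou parametrization of $q_0$, which is a nonconstant
entire function. The basin $\cB$ contains a critical point of $q_0$, and every
point in its backward orbit is critical for $\phi$. For these facts see
\cite[\S10]{Milnor} and \cite{ABDPR}. For $c\in\CC$ and $w\in\cB$, put
\[
L_c(w):=\psi(\alpha\phi(w)+c).
\]
We rely on the main technical theorem of Astorg and Boc Thaler.

\begin{theorem}[\cite{ABT}]\label{t:Lavaurs}
There is a constant $\Gamma$, depending only on $f$, such that the following
holds with $c(z):=(1-\alpha)\phi_p(z)+\Gamma$. For every admissible sequence,
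\[
f^{n_{k+1}-n_k}(p^{n_k}(z),w)=\bigl(0,L_{c(z)+\sigma_k}(w)\bigr)+o(1)
\qquad(k\to\infty),
\]
uniformly on compact subsets of $\cB_p\times\cB$.
\end{theorem}

\begin{definition}
A \emph{chart} consists of an integer $m\ge2$ and complex numbers
$w_*,c_*,\kappa,\tau$ with $\kappa\ne0$ and $0<14|\tau|<\alpha-1$. A vector
$s=(s_0,\dots,s_{\ell-1})\in\R^\ell$ is \emph{good} for the chart if the
composite $F_c:=L_{c+s_{\ell-1}}\circ\dots\circ L_{c+s_0}$ is defined at
$w_*+\kappa u$ for $c=c_*+\tau v$ and satisfies
\[
\Bigl|\frac{F_{c_*+\tau v}(w_*+\kappa u)-w_*}{\kappa}-(u^m+v)\Bigr|<\frac1{100},
\]
whenever $|u|\le7$ and $|v|\le7$.
\end{definition}

Goodness is an open condition on $s$. Adding a real constant to every $s_j$
preserves it, provided that we subtract the same constant from $c_*$.

\begin{prop}\label{p:criterion}
Let $\Sigma\subseteq\R^\ell$ be a compact set of vectors that are good for one
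chart. Suppose that, for some admissible sequence, the distance from
$(\sigma_{i\ell},\dots,\sigma_{i\ell+\ell-1})$ to $\Sigma$ tends to $0$ as
$i\to\infty$. Then $f$ has a wandering domain of rank one.
\end{prop}

\begin{prop}\label{p:good}
If $\ell\ge2$, then every $s\in\R^\ell$ is good for some chart.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:criterion}]
Replace $n_k$ by $n_k-M$ for an integer $M>0$, and drop a multiple of $\ell$
initial terms. This adds $(\alpha-1)M+o(1)$ to the phases, so it replaces $c_*$
by $c_*+(1-\alpha)M$. For large $M$, the function $v(z):=(c(z)-c_*)/\tau$
therefore maps a compact subset of the petal of $p$ univalently onto the disc
$|v|\le7$. Let $D_r$ be the part of this subset where $|v|<r$. The set
$\phi_p(D_7)$ has diameter less than $1$, so the sets $p^n(D_7)$, $n\ge0$, are
pairwise disjoint.

Put $N_i:=n_{i\ell}$, and define $G_i$ by
\[
f^{N_{i+1}-N_i}\bigl(p^{N_i}(z),\,w_*+\kappa u\bigr)
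=\bigl(p^{N_{i+1}}(z),\,w_*+\kappa G_i(u,v(z))\bigr).
\]
Apply Theorem~\ref{t:Lavaurs} $\ell$ times. This is legitimate because $\Sigma$
is compact, so that the intermediate points stay in a compact subset of $\cB$.
We find $i_0$ such that $|G_i(u,v)-u^m-v|<1/50$ for $i\ge i_0$ and
$|u|,|v|\le7$. With Cauchy's estimate, this gives:
\begin{enumerate}[(a)]
\item if $|u|<1/4$ and $|v|<1/8$, then $|G_i|<1/4$ and $|G_i-v|<1/12$;
\item if $4\le|u|\le5$ and $|v|\le6$, then $|G_i|>5$;
\item if $|u|\le4$, $|G_i|\le4$ and $5\le|v|\le6$, then $|u|^m\ge0.98$, and
hence $|\partial_uG_i|>3/2$.
\end{enumerate}

By the hypothesis on degrees, there is $R$ such that $|q(z,w)|>2|w|$ whenever
$|w|>R$ and $z$ lies in a certain neighborhood of $0$. Increase $i_0$ so that
$p^n(D_7)$ lies in this neighborhood for all $n\ge N_{i_0}$. Let
\[
V:=p^{N_{i_0}}(D_{1/8})\times\{w\mid|w-w_*|<|\kappa|/4\}.
\]
By (a), no orbit in $V$ escapes to infinity, so all of them stay in $|w|\le R$.
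Thus, for $n\ge N_{i_0}$, the connected open set $f^{n-N_{i_0}}(V)$ lies in a
Fatou component $\Omega_n$. The iterates of $f$ are normal on $\Omega_n$ and
bounded on an open subset, so they are locally bounded on $\Omega_n$. We claim
that
\begin{equation}\label{eq:proj}
\Omega_n\subseteq p^n(D_6)\times\CC.
\end{equation}

For $N_i\ge n$, write the second coordinate of $f^{N_i-n}$ on $\Omega_n$ as
$w_*+\kappa u_i$. The function $\mu:=\limsup_i|u_i|$ is continuous, by
equicontinuity. The set
\[
\Omega':=\{(p^n(z),w)\in\Omega_n\mid z\in D_6,\ \mu<5\}
\]
is open, and it is nonempty by (a). On it we have $u_{i+1}=G_i(u_i,v(z))$. By
(b), at each point of $\Omega'$ we have $|u_i|<4$ for all large $i$.

Suppose that $|v(z)|>5$ at a point of $\Omega'$. On the vertical line through
this point, each $u_i$ is a nonconstant polynomial in $w$. Moving the point
slightly along this line, we may assume that no $\partial_wu_i$ vanishes there.
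Then (c) gives $|\partial_wu_i|\to\infty$, contrary to local boundedness.

Hence $\Omega'$ is also described by the closed conditions
$z\in\overline{D_5}$ and $\mu\le4$. As $\Omega_n$ is connected,
$\Omega'=\Omega_n$. This proves \eqref{eq:proj}, so the components $\Omega_n$
are pairwise distinct, and they are wandering.

Every limit of the iterates on $\Omega_n$ has first coordinate $0$, hence rank
at most one. By (a), a limit of the $u_i$ takes different values at points of
$f^{n-N_{i_0}}(V)$ with $v=1/10$ and with $v=-1/10$. So the rank is one.
\end{proof}

For Proposition~\ref{p:good} we need inverse branches of $\phi$ with small
image. Let $\mathcal J=\partial\cB$ be the Julia set of $q_0$. Let $\mathcal V$
be the closed countable set of numbers $\phi(w)+j$, where $w\in\cB$ is critical
for $q_0$ and $j\in\Z$.

\begin{lemma}\label{l:island}
Let $y\in\mathcal J$ and let $\Delta\subseteq\CC\setminus\mathcal V$ be a disc.
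There are holomorphic maps $g_n\colon\Delta\to\cB$ with
$\phi\circ g_n=\mathrm{id}$ that converge locally uniformly to the constant
$y$.
\end{lemma}

\begin{proof}
Let $Y$ be the center of $\Delta$. For large $k$, let $y_k$ be the point of the
petal with $\phi(y_k)=Y+k$, so that $y_k\to0$. Choose
$y'_k\in q_0^{-1}(y_{k+1})$ converging to a nonzero root of $q_0$. If a
neighborhood of $y$ missed $\phi^{-1}(Y)$, then $q_0^k$ would omit $y_k$ and
$y'_k$ there. By Montel's theorem the iterates would be normal near $y$, which
is false. So there are points $w_n\to y$ with $\phi(w_n)=Y$.

Fix $n$. For large $k$, the petal contains a simply connected domain that
contains $q_0^k(w_n)$ and is mapped by $\phi$ onto $\Delta+k$. It contains no
critical value of $q_0^k$, because $\Delta+k$ misses $\mathcal V$. Pulling it
back by $q_0^k$ gives $g_n$, with $g_n(Y)=w_n$.

The $g_n$ take values in the filled Julia set, which is compact. A nonconstant
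limit would cover a neighborhood of $y$ by points of this set, which is
impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:good}]
The rescaling below is modeled on McMullen's construction of small Mandelbrot
sets \cite{McMullen}. By Nevanlinna's theorem on totally ramified values
\cite[Chapter~2]{Hayman}, all but at most two complex numbers have a simple
preimage under $\psi$. So we can choose a critical point $w_*$ of $\phi$ and a
point $X_\ell$ with $\psi(X_\ell)=w_*$ and $\psi'(X_\ell)\ne0$. Write
\[
\alpha\phi(w)-\alpha\phi(w_*)=B(w-w_*)^m+O(|w-w_*|^{m+1}),\qquad B\ne0,\ m\ge2.
\]
There are uncountably many $X$ with $\psi(X)\in\mathcal J$ and
$\psi'(X)\ne0$. Given such points $X_1,\dots,X_{\ell-1}$, put
\[
c_0:=X_1-\alpha\phi(w_*)-s_0,\qquad
Y_j:=(X_{j+1}-c_0-s_j)/\alpha\quad(1\le j\le\ell-1).
\]
Choose first $X_1$ so that $Y_{\ell-1}\notin\mathcal V$, and then the other
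points so that no $Y_j$ lies in $\mathcal V$. Let $\psi_j^{-1}$ be the local
inverse of $\psi$ sending $\psi(X_j)$ to $X_j$. By Lemma~\ref{l:island}, on a
fixed disc about $Y_j$ there are inverse branches $g_{j,n}$ of $\phi$
converging uniformly to $\psi(X_j)$ as $n\to\infty$.

For $(w',c)$ in a small fixed bidisc about $(w_*,c_0)$ and for large $n$, put
$w_\ell:=w'$ and
\[
w_j:=g_{j,n}\bigl((\psi_{j+1}^{-1}(w_{j+1})-c-s_j)/\alpha\bigr)
\quad(j=\ell-1,\dots,1),\qquad H_n(w',c):=\psi_1^{-1}(w_1).
\]
Then $H_n$ is holomorphic, univalent in $w'$, and tends uniformly to $X_1$.
Moreover $L_{c+s_j}(w_j)=w_{j+1}$. Consequently $F_c(w)=w'$ whenever
\begin{equation}\label{eq:implicit}
\alpha\phi(w)+c+s_0=H_n(w',c).
\end{equation}

By Rouch\'e's theorem, there are $c_n\to c_0$ such that \eqref{eq:implicit}
holds at $w=w'=w_*$ and $c=c_n$. The numbers
$d_n:=\partial_{w'}H_n(w_*,c_n)$ are nonzero and tend to $0$. Choose
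$\kappa_n$ with $B\kappa_n^{m-1}=d_n$, and put $\tau_n:=d_n\kappa_n$.
Substitute
\[
w=w_*+\kappa_nu,\qquad w'=w_*+\kappa_nu',\qquad c=c_n+\tau_nv,
\]
with $u,u',v$ bounded. The left side of \eqref{eq:implicit} changes by
$\tau_n(u^m+v+o(1))$. The right side changes by $\tau_n(u'+o(1))$. Indeed,
$\partial_cH_n\to0$ locally uniformly, and Koebe's distortion theorem applies
to $H_n(\cdot,c_n)$.

By Rouch\'e's theorem again, \eqref{eq:implicit} has a solution
$u'=u^m+v+o(1)$, uniformly for $|u|,|v|\le7$. For large $n$, the vector $s$ is
therefore good for the chart $(m,w_*,c_n,\kappa_n,\tau_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wand}]
(1) Doubling the period if necessary, we may assume $\ell\ge2$. Apply
Propositions~\ref{p:good} and~\ref{p:criterion} to the limit cycle $s$, with
$\Sigma=\{s\}$.

(2) Choose $\ell\ge2$ with $\ell\theta\in\Z$. The sequence
$s_k:=\{(k+1)\theta\}-\alpha\{k\theta\}$ has period $\ell$. By
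Proposition~\ref{p:good}, there are a chart and $\epsilon>0$ such that the
closed cube $\Sigma$ of radius $(1+\alpha)\epsilon$ about
$(s_0,\dots,s_{\ell-1})$ consists of good vectors.

We use a classical property of Pisot and Salem numbers. By Minkowski's theorem,
there is $\xi\in\Z[\alpha]$ with $\xi>0$ whose images under the other
embeddings of $\Q(\alpha)$ have modulus at most $\epsilon/\deg\alpha$. The
trace $m_k$ of $\xi\alpha^k$ is then an integer with
$|m_k-\xi\alpha^k|\le\epsilon$.

For $n_k:=m_k-\lfloor k\theta\rfloor$ we have
\[
|\eta_k-s_k|=|m_{k+1}-\alpha m_k|\le(1+\alpha)\epsilon.
\]
By Lemma~\ref{l:eta}, a tail of $(n_k)$ is admissible, and its phases differ
from $\eta_k$ by a constant and $o(1)$. Proposition~\ref{p:criterion} applies,
after translating $\Sigma$ and $c_*$ by this constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unc}]
Here $q_0(w)=w+w^2+w^3/3$, so $\phi$ and $\psi$ do not depend on $\alpha$. We
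have $\beta=(\alpha-1)/3$ and $\theta=\frac13\ln\alpha$. The only critical
point of $q_0$ is $-1$, and it is double. As in the proof of
Proposition~\ref{p:good}, we can choose $w_*$ in its backward orbit and $X$
with $\psi(X)=w_*$ and $\psi'(X)\ne0$. Then
\[
\phi(w)-\phi(w_*)=B(w-w_*)^m+O(|w-w_*|^{m+1}),\qquad B\ne0,\ m\ge3.
\]
Define a chart by
\[
c_*=X-\alpha\phi(w_*),\qquad\kappa^{m-1}=\frac1{\alpha B\psi'(X)},\qquad
\tau=\frac{\kappa}{\psi'(X)}.
\]
For $|u|,|v|\le7$ and $|s|\le|\tau|/200$, Taylor expansion gives, as
$\alpha\to\infty$,
\[
L_{c_*+\tau v+s}(w_*+\kappa u)=w_*+\kappa\bigl(u^m+v+s/\tau+O(|\kappa|)\bigr).
\]
Now $|\tau|$ is a constant multiple of $\alpha^{-1/(m-1)}$, and $m\ge3$. So for
all large $\alpha$, every $s\in[-5/\alpha,5/\alpha]$ is good, with $\ell=1$.

Fix a large $A\ge10$ and put $\epsilon:=4/A$. By
Proposition~\ref{p:criterion}, it remains to find uncountably many
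$\alpha\in[A,A+1]$ having an admissible sequence with $|\sigma_k|\le\epsilon$
for all $k$. We use the nested intervals familiar from the study of powers
modulo one; see \cite[Chapter~2]{Bugeaud}. Put $\nu(n):=n+\frac13\ln n$ and
\[
I(n,n'):=\{\alpha\mid|n'+\tfrac13\ln n-\alpha\nu(n)|\le\epsilon\}.
\]
This is an interval of length $2\epsilon/\nu(n)$, and $|\sigma_k|\le\epsilon$
means that $\alpha\in I(n_k,n_{k+1})$.

Choose $n_1$ large and $n_2$ with $I(n_1,n_2)\subseteq[A,A+1]$. Suppose that
$I(n_k,n_{k+1})\subseteq[A,A+1]$. Then $n_{k+1}>n_k$ and
$\nu(n_{k+1})\ge(A-1)\nu(n_k)$. As $\alpha$ runs through $I(n_k,n_{k+1})$, the
number $\alpha\nu(n_{k+1})-\frac13\ln n_{k+1}$ therefore runs through an
interval of length at least $2\epsilon(A-1)\ge4$. This interval contains two
integers together with their $\epsilon$-neighborhoods. Taking either of them as
$n_{k+2}$ gives two disjoint subintervals $I(n_{k+1},n_{k+2})$ of
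$I(n_k,n_{k+1})$. The resulting Cantor set of values of $\alpha$ is
uncountable.

Finally, only countably many $\alpha$ are algebraic or have $\ln\alpha\in\Q$.
\end{proof}

\end{document}
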